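\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\GG}{\mathcal G}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\KK}{\mathfrak K}
\newcommand{\EE}{\mathfrak E}
\newcommand{\gate}{\mathfrak g}
\newcommand{\hX}{\widehat X}
\newcommand{\hd}{\widehat d}
\DeclareMathOperator{\diam}{diam}

\title{Graphs of hierarchically hyperbolic groups\\ with Morse edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove combination theorems for hierarchically hyperbolic groups (HHG) that ask for no compatibility between hierarchical structures. A finite acylindrical graph of groups with HHG vertex groups and Morse edge groups has an HHG fundamental group, and the Morse condition can be dropped at suitably isolated vertices. For hyperbolic Morse edge groups, acylindricity can be weakened to the flare condition of Bestvina and Feighn. It cannot be replaced by undistortion: we construct a graph of free groups that is cocompactly cubulated but is not an HHG. The main tool is a comparison between the product regions of two unrelated HHG structures along a common Morse subgroup.
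\end{abstract}

\tableofcontents

\section{Introduction}

Behrstock, Hagen and Sisto defined hierarchically hyperbolic groups (HHG) in order to treat mapping class groups and compact special groups with the same tools \cite{BHS1,BHS2}. Groups in this class have a distance formula, an at most quadratic Dehn function and finite asymptotic dimension \cite{BHS2,BHS3}, so one would like to know which constructions preserve it.

For graphs of groups the model is the theorem of Bestvina and Feighn \cite{BF}. A finite graph of hyperbolic groups with quasi-convex edge groups has hyperbolic fundamental group when its hallways flare, for instance when it is acylindrical. The combination theorems for HHG of \cite[Section 8]{BHS2} and of Berlai and Robbio \cite{BR} are of a different kind. They take as input HHG structures on all vertex and edge groups that match under the edge maps, and finding such structures is usually the hard part. Spriano \cite{Spr} constructs them when one attaches hyperbolic groups along quasi-convex subgroups that are hierarchically hyperbolically embedded on the other side. Robbio and Spriano \cite{RS} settle the case of hyperbolic vertex groups and two-ended edge groups. Certain cyclic edge groups in more general vertex groups are treated in \cite[Lemma 6.5]{BGGH}, and graph manifolds in \cite{HRSS}.

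The goal of this paper is to dispense with matching structures. The role of quasi-convexity is played by the Morse property, also called strong quasi-convexity. Morse subgroups need be neither hyperbolic nor almost malnormal.

Let us begin with an example. Suppose that \(H\) is a hyperbolically embedded subgroup of an HHG \(A\); equivalently, \(H\) is Morse and almost malnormal \cite[Theorem 8.1]{RST}. We will see that \(A*_HB\) is an HHG for \emph{every} HHG \(B\) and \emph{every} embedding \(H\hookrightarrow B\), however distorted. In \cite{Spr}, \(B\) has to be hyperbolic and \(H\) quasi-convex in \(B\). The general statement uses the following terminology.

\begin{Def*}
Let \(\GG\) be a finite graph of groups with finitely generated vertex groups, and let \(T\) be its Bass--Serre tree. We call \(\GG\) \emph{acylindrical} if, for some \(k\), all geodesics of length \(k\) in \(T\) have finite pointwise stabilizer. A vertex \(v\) of \(T\) is \emph{exceptional} if some adjacent edge group is not Morse in \(G_v\). If there are no exceptional vertices, \(\GG\) \emph{has Morse edge groups}.
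\end{Def*}

\begin{ithm}\label{A}
Let \(\GG\) be a finite acylindrical graph of groups whose vertex groups are HHG. Suppose that \(G_v\cap G_w\) is finite for any two distinct exceptional vertices \(v,w\) of \(T\). Then \(\pi_1(\GG)\) is an HHG. If \(\GG\) has Morse edge groups, then moreover its vertex groups are Morse in \(\pi_1(\GG)\).
\end{ithm}

The hypothesis on exceptional vertices cannot be removed: the double of a free group of rank two along an infinitely generated malnormal subgroup is acylindrical and not finitely presented. The relation with the theorem of \cite{Spr} is explained in Remark \ref{rmk:spriano}.

Our second theorem allows the vertex groups to be distorted. Its case \(k=1\) is the Bestvina--Feighn theorem for HHG with hyperbolic Morse (that is, stable) edge groups.

\begin{ithm}\label{B}
Let \(\GG\) be a finite graph of groups with HHG vertex groups and Morse edge groups. Suppose that the hallways of \(\GG\) flare, and that for some \(k\geq1\) all geodesics of length \(k\) in \(T\) have hyperbolic pointwise stabilizer. Then \(\pi_1(\GG)\) is an HHG.
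\end{ithm}

Lattices in Sol show that the hypothesis on stabilizers is needed. We also obtain the following, which extends the main theorem of \cite{RS} and answers Question 2 of that paper for Morse edge groups.

\begin{icor}\label{C}
Let \(\GG\) be a finite graph of groups with HHG vertex groups and two-ended Morse edge groups. Then \(\pi_1(\GG)\) is an HHG if and only if it has no distorted infinite cyclic subgroup.
\end{icor}

In view of these results, one would hope that a graph of groups with HHG vertex groups and Morse edge groups always gives an HHG when its vertex groups are undistorted. This fails already for free groups.

\begin{ithm}\label{D}
There is a finite graph of finitely generated free groups, with all vertex and edge groups undistorted, whose fundamental group acts freely and cocompactly on a CAT(0) square complex and is not an HHG.
\end{ithm}

In particular, not every cocompactly cubulated group is an HHG. This answers \cite[Question A]{BHS2} in the negative. The example is obtained by adding one generator to a group of Shepherd \cite{She}, and follows a strategy proposed there. We do not obtain a necessary and sufficient condition for general Morse edge groups.

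The difficulty in Theorems \ref{A} and \ref{B} is that an edge group inherits two unrelated structures from its endpoints. We do not reconcile them. Instead we show that each product region of one structure is crossed by a short chain of product regions of the other (Proposition \ref{prop:compare}). Each product region runs parallel to a bounded subtree of \(T\), and we keep only the domains supplied by the center of that subtree. Such supports are modelled on those of \cite[Section 8]{BHS2}. The comparison uses a theorem of Petyt and Spriano \cite{PS} and the ellipticity of domain stabilizers, as in \cite{ABD}. We also use Mitra's ladders \cite{Mit}. The treatment of exceptional vertices is related to the constructions in \cite{BHS3,Spr,ABR} that add hyperbolically embedded subgroups to a structure, and to Dahmani's combination theorem \cite{Dah}.

\subsection*{Outline}
Section \ref{sec:back} collects the results that we quote. Section \ref{sec:morse} studies Morse subsets and proves the comparison. In Section \ref{sec:graphs} we prove Theorems \ref{A} and \ref{B} and Corollary \ref{C}: Subsection \ref{sub:plan} reduces them to three propositions, which are proved in Subsection \ref{sub:tech}. Section \ref{sec:example} proves Theorem \ref{D}.

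\section{Background}\label{sec:back}

We identify graphs with their vertex sets. A constant is \emph{uniform} if it depends only on the finitely many structures and Morse gauges under consideration. \emph{Close} means at uniformly bounded distance, and \emph{large} means larger than a suitable uniform constant.

\subsection{Hyperbolic spaces and Morse subsets}

The \emph{cone-off} of a graph along a family of subsets is obtained by adding, for each subset, a \emph{cone edge} between any two of its points.

\begin{prop}[{\cite[Proposition 2.6]{KR}}]\label{KR}
The cone-off of a hyperbolic graph along a family of uniformly quasi-convex connected subgraphs is uniformly hyperbolic. Old and new geodesics with the same endpoints are Hausdorff close in the new metric.
\end{prop}

A subset \(Y\) is \emph{Morse} with \emph{gauge} \(M\) if every \((q,q)\)-quasi-geodesic with endpoints in \(Y\) stays in \(N_{M(q)}(Y)\). Morse subgroups are finitely generated and undistorted \cite{Tra}. If \(Z\subseteq Y\) and \(Y\) is Morse in \(X\), then \(Z\) is Morse in \(Y\) if and only if it is Morse in \(X\), with control on the gauges, because quasi-geodesics with endpoints in \(Y\) can be pushed into \(Y\). An element is Morse if it generates an infinite Morse subgroup.

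\begin{thm}\label{acyl}
Let a group \(G\) act acylindrically on a hyperbolic graph.
\begin{enumerate}
\item A subgroup has bounded orbits if it contains no loxodromic, or if it has infinite center and is not virtually cyclic \cite[Theorem 1.1, Corollary 7.2]{Osi}.
\item If \(G\) is finitely generated, loxodromic elements are Morse \cite{Sis}.
\item The stable translation lengths of loxodromic elements have a positive lower bound \cite[Lemma 2.2]{Bow}.
\end{enumerate}
\end{thm}

\subsection{Hierarchically hyperbolic groups}

We use the following standard form of the definition; see \cite[Section 1]{BHS2} and the correction to \cite{DHS}.

\begin{Def}
Let \(G\) act freely, with finitely many orbits, on a connected locally finite graph \(X\). An \emph{HHG structure} with constant \(E\) consists of the following data.
\begin{itemize}
\item A set \(\Ss\) of \emph{domains}, with a partial order \(\sqsubseteq\) that has a largest element \(S\), and a symmetric relation \(\bot\). Orthogonal domains are not comparable, and \(V\sqsubseteq W\bot U\) implies \(V\bot U\). We write \(\sqsubset\) for proper nesting, and \(U\pitchfork V\) if \(U,V\) are neither comparable nor orthogonal.
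\item \(E\)-hyperbolic spaces \(CU\) and \((E,E)\)-coarsely Lipschitz maps \(\pi_U\colon X\to CU\) with \(E\)-dense image. We write \(d_U\) for distances between projections.
\item Sets \(\rho^U_V\subseteq CV\) of diameter at most \(E\), whenever \(U\sqsubset V\) or \(U\pitchfork V\).
\end{itemize}
The group acts on \(\Ss\) with finitely many orbits, and on \(\bigsqcup CU\) by isometries \(CU\to C(gU)\), preserving all these data. The following axioms hold.
\begin{enumerate}
\item \textbf{(Complexity.)} Chains in \(\Ss\) have length at most \(E\).
\item \textbf{(Containers.)} If \(U\sqsubset W\), the domains nested in \(W\) and orthogonal to \(U\), if any, are all nested in one \(Q\sqsubset W\).
\item \textbf{(Consistency.)} If \(U\pitchfork V\), then \(\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E\) for all \(x\). If \(U\sqsubseteq V\) and both \(\rho^U_W,\rho^V_W\) are defined, they are at distance at most \(E\).
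\item \textbf{(Bounded geodesic image.)} If \(U\sqsubset W\) and \(d_U(x,y)\geq E\), then every geodesic from \(\pi_W(x)\) to \(\pi_W(y)\) meets \(N_E(\rho^U_W)\).
\item \textbf{(Large links.)} For all \(W,x,y\) there are at most \(Ed_W(x,y)+E\) domains \(W_i\sqsubset W\) such that every \(U\sqsubset W\) with \(d_U(x,y)>E\) is nested in some \(W_i\).
\item \textbf{(Partial realization.)} Given pairwise orthogonal \(U_i\) and \(p_i\in CU_i\), there is \(x\) with \(d_{U_i}(x,p_i)\le E\) for all \(i\), and \(d_W(x,\rho^{U_i}_W)\le E\) whenever this is defined.
\item \textbf{(Uniqueness.)} For each \(\kappa\) there is \(\theta\) such that \(d(x,y)\le\theta\) whenever \(d_U(x,y)\le\kappa\) for all \(U\).
\end{enumerate}
\end{Def}

A domain \(U\) is \emph{bounded} if \(CU\) is; by cofiniteness the bound is uniform. The \emph{distance formula} \cite[Theorem 4.5]{BHS2} says that, for each large threshold, \(d(x,y)\) is comparable to the sum of those \(d_U(x,y)\) that exceed the threshold.

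A subset \(Y\) is \emph{hierarchically quasi-convex} if the sets \(\pi_U(Y)\) are uniformly quasi-convex and a bound on \(\sup_U d_U(x,Y)\) gives a bound on \(d(x,Y)\). It then has a coarsely Lipschitz \emph{gate} \(\gate_Y\colon X\to Y\), for which \(\pi_U(\gate_Y x)\) is close to the closest point projection of \(\pi_U(x)\) to \(\pi_U(Y)\) \cite[Lemma 5.5]{BHS2}. We take \(\gate_Y\) to be the identity on \(Y\). Since the action is free, gates can be chosen equivariantly.

The \emph{product region} \(P_U\) is the set of \(x\) with \(d_W(x,\rho^U_W)\le E\) whenever this is defined. After enlarging \(E\), the following hold \cite[Section 5]{BHS2}.
\begin{itemize}
\item If \(U,V\) are not transverse, then \(d(P_U,P_V)\) is uniformly bounded.
\item There is a uniformly coarsely Lipschitz map \(m_U\colon X\times X\to P_U\) such that \(m_U(a,b)\) projects close to \(a\) in domains orthogonal to \(U\), and close to \(b\) in domains nested in \(U\).
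\end{itemize}
We call the sets \(m_U(a,X)\) and \(m_U(X,b)\) \emph{slices}. They are uniformly coarsely connected quasi-geodesic spaces, and \(P_U\) is quasi-isometric to the product of two slices, one of each kind. Any \(a,b\in P_U\) are close to the slices \(m_U(a,X)\) and \(m_U(X,b)\) respectively, and these meet at \(m_U(a,b)\).

\begin{Def}
A domain \(U\neq S\) is \emph{essential} if some unbounded domain is nested in it. The structure has \emph{unbounded products} if every essential domain is orthogonal to an unbounded domain. We write \(\hX\) for the cone-off of \(X\) along the product regions of essential domains, and \(\hd\) for its metric.
\end{Def}

With unbounded products, every slice of an essential domain is unbounded.

\begin{thm}\label{quoted}
Let \(G\) be an HHG.
\begin{enumerate}
\item \(G\) has an HHG structure with unbounded products \cite[Corollary 3.8]{ABD}.
\item \(\pi_S\colon\hX\to CS\) is a quasi-isometry \cite[Corollary 2.9]{BHS3}, and \(G\) acts acylindrically on these spaces \cite[Section 14]{BHS1}.
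\item Every infinite finitely generated subgroup \(K\) preserves a finite non-empty set of domains \(W\) with \(\pi_W(K)\) unbounded \cite[Theorem 5.1]{PS}.
\end{enumerate}
\end{thm}

The cone-off in \cite{BHS3} is along the slices \(m_U(a,X)\) for all \(U\neq S\). It is quasi-isometric to \(\hX\), because these slices are uniformly bounded for inessential \(U\), while \(\pi_S(P_U)\) is always uniformly bounded.

\section{Morse subsets and product regions}\label{sec:morse}

We start from the characterization of Russell, Spriano and Tran.

\begin{thm}[{\cite[Theorem 6.3]{RST}}]\label{RST}
A subset \(Y\) of an HHG is Morse if and only if it is hierarchically quasi-convex and there is \(B_0\) such that \(\pi_V(Y)\) is \(B_0\)-dense in \(CV\) whenever \(U\bot V\) and \(\diam\pi_U(Y)>B_0\). The gauge and the constants determine each other.
\end{thm}

\begin{convention}
In this section all structures have unbounded products.
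\end{convention}

\begin{lemma}\label{lem:dich}
Let \(Y\) be Morse. There is a uniform \(B\) such that each essential domain \(U\) satisfies exactly one of the following:
\begin{enumerate}
\item \(P_U\subseteq N_B(Y)\), in which case we say that \(U\) \emph{lies in} \(Y\);
\item \(\pi_U(Y)\) and \(\gate_Y(P_U)\) have diameter at most \(B\).
\end{enumerate}
Essential domains that are not transverse satisfy the same alternative.
\end{lemma}

\begin{proof}
Take \(B_0\) as in Theorem \ref{RST} and larger than the diameters of the bounded domains. Call an unbounded \(V\ne S\) \emph{filled} if \(\pi_V(Y)\) is \(B_0\)-dense. Each such \(V\) is orthogonal to an unbounded domain. Applying Theorem \ref{RST} twice, either \(V\) is filled or \(\diam\pi_V(Y)\le B_0\), and orthogonal unbounded domains are of the same kind. The unbounded domains nested in \(U\) and those orthogonal to \(U\) form two non-empty, mutually orthogonal families. Hence they are all of the same kind. This kind is shared by essential domains that are nested or orthogonal.

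Suppose they are not filled. In every domain, one of \(Y\) and \(P_U\) has uniformly bounded projection, and hence so does \(\gate_Y(P_U)\). Uniqueness gives (2).

Suppose they are filled. Fix a filled \(V\sqsubseteq U\) and \(x\in P_U\). If \(W\sqsubseteq U\) or \(W\bot V\), then \(W\) is bounded or filled, so \(d_W(x,Y)\) is uniformly bounded. For any other \(W\), the sets \(\rho^U_W,\rho^V_W\) are defined and close to \(\pi_W(x)\). As \(\pi_V(Y)\) is unbounded, consistency or bounded geodesic image puts \(\rho^V_W\) close to the quasi-convex set \(\pi_W(Y)\). Hierarchical quasi-convexity gives (1).

The alternatives exclude each other because \(P_U\) is unbounded.
\end{proof}

\begin{lemma}\label{lem:gates}
Let \(Y,Z\) be Morse.
\begin{enumerate}
\item If \(d(\gate_Yx,\gate_Yy)\) is large, every geodesic of \(\hX\) from \(x\) to \(y\) passes close, in \(\hX\), to \(\gate_Yx\) and \(\gate_Yy\).
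\item \(\gate_Y(Z)\) is uniformly Morse. If its diameter is large, it lies in a uniform neighborhood of \(Z\).
\item If \(Y\) is hyperbolic, no essential domain lies in \(Y\), and \(d\le L\hd+L\) on \(Y\), where \(L\) depends only on the structure and the gauge. In particular, Morse elements are loxodromic on \(\hX\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In \(\hX\), the set \(Y\) is quasi-convex and \(\gate_Y\) is a coarse closest point projection. So it suffices to show that the geodesic comes close to \(Y\). By uniqueness some \(d_W(\gate_Yx,\gate_Yy)\) is large. If \(W=S\) we are done. Otherwise \(W\) lies in \(Y\) and \(d_W(x,y)\) is large, so the geodesic passes close to \(P_W\subseteq N_B(Y)\).

(2) Suppose the diameter is large. Then \(d_W(\gate_Yz,\gate_Yz')\) is large for some \(W\) and some \(z,z'\in Z\). We claim that \(d_V(Y,Z)\) is uniformly bounded for all \(V\). If \(W\neq S\), then \(W\) lies in both \(Y\) and \(Z\), and the claim follows. If \(W=S\), a long geodesic of \(CS\) stays close to both \(\pi_S(Y)\) and \(\pi_S(Z)\). Given \(V\neq S\), choose points of \(Y\) and \(Z\) that are close in \(CS\) and far from \(\rho^V_S\). They are close in \(CV\) by bounded geodesic image, which proves the claim.

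When two quasi-convex sets come close, the projection of the second to the first stays close to the second. So points of \(\gate_Y(Z)\) are close to \(Z\) in every domain, and hence in \(X\). A quasi-geodesic with endpoints in \(\gate_Y(Z)\) therefore stays near both \(Y\) and \(Z\), and a point near both is near \(\gate_Y(Z)\). Thus \(\gate_Y(Z)\) is uniformly Morse. This is trivial when the diameter is uniformly bounded.

(3) A product of two unbounded quasi-geodesic spaces does not quasi-isometrically embed in a hyperbolic space, so no essential domain lies in \(Y\). Now use Lemma \ref{lem:dich} and the distance formula.
\end{proof}

The next proposition is the only place where two different structures are compared.

\begin{prop}\label{prop:compare}
Let \(H\) be a Morse subgroup of each of two HHG \(G\) and \(G'\). There is \(C\) with the following property. If an essential domain \(U\) of \(G\) lies in \(H\) and \(\Sigma\) is a slice of \(P_U\), then there is an essential domain \(W\) of \(G'\) such that \(\gate_H(\Sigma)\subseteq N_C(P_W)\) in \(G'\).
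\end{prop}

\begin{proof}
Fix a large uniform \(L\) and write \(m=m_U\). We treat \(\Sigma=m(a,X)\); for the other kind of slice, exchange the roles of nested and orthogonal domains.

The slice \(m(X,a)\) is unbounded and uniformly coarsely connected. By uniqueness there is \(a'\) such that \(d(m(a,a),m(a',a))\) is uniformly bounded, while \(d_V(m(a,a),m(a',a))\ge2L\) for some \(V\). Necessarily \(V\bot U\), so \(V\ne S\). For every \(z\), the points \(m(a,z)\) and \(m(a',z)\) are then at distance at most a uniform \(R\) in \(X\), and at least \(L\) in \(CV\).

Form a graph whose vertices are the pairs \((V,x)\) such that \(V\neq S\), \(x\in N_B(H)\), and \(d_V(x,y)\geq L\) for some \(y\) with \(d(x,y)\le R\). Join \((V,x)\) to \((V,x')\) if \(d(x,x')\) is at most the coarse connectedness constant of slices. By the distance formula, each \(x\) occurs in finitely many pairs. So the graph is locally finite, and \(H\) acts on it freely with finitely many orbits. Hence there are finitely many orbits of components, and the stabilizer of a component is finitely generated and acts on it cocompactly. We have shown that \(\{V\}\times\Sigma\) lies in one component, which is infinite. Let \(K\le H\) be its stabilizer.

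The group \(K\) fixes \(V\), so it has bounded orbits in \(CS\). Suppose \(h\in K\) is loxodromic on the top space \(CS'\) of \(G'\). Then \(h\) is Morse in \(G'\), hence in \(H\), hence in \(G\). This contradicts Lemma \ref{lem:gates}(3). By Theorem \ref{acyl}(1), \(K\) has bounded orbits in \(CS'\). By Theorem \ref{quoted}(3), a finite index subgroup of \(K\) fixes an unbounded domain \(W\neq S'\) of \(G'\), and so preserves \(P_W\). Therefore the gates of all points in the component lie in a finite neighborhood of \(P_W\). The radius is uniform because there are finitely many orbits of components.
\end{proof}

\section{Graphs of hierarchically hyperbolic groups}\label{sec:graphs}

\subsection{Definitions and notations}

Let \(\GG\) be a finite graph of finitely generated groups, with fundamental group \(G\) and Bass--Serre tree \(T\). Give each vertex group a finite generating set containing generators of the adjacent edge groups. The \emph{tree of spaces} \(X\) contains a copy \(X_v\) of the Cayley graph of \(G_v\) for each vertex \(v\) of \(T\). For each edge \(e=vw\) there are \(G_e\)-orbits \(Y^v_e\subseteq X_v\) and \(Y^w_e\subseteq X_w\), the \emph{edge spaces}. They are related by an equivariant bijection, written \(\phi\) in both directions, and each of their points is joined to its image by a \emph{crossing edge}. The group \(G\) acts freely on \(X\) with finitely many orbits. We write \(d\) and \(d_v\) for the metrics of \(X\) and \(X_v\).

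For each \(r\) there are finitely many orbits of pairs of points at distance at most \(r\). Consequently the \(X_v\) are uniformly properly embedded in \(X\), and the following holds, as does its analogue for two edge spaces.
\begin{itemize}
\item[(F)] The group \(G_u\cap G_v\) acts on \(X_v\cap N_r(X_u)\) with finitely many orbits. This set is non-empty for only finitely many \(G\)-orbits of pairs \((u,v)\).
\end{itemize}

\begin{Def}
A \emph{\(\rho\)-hallway} of length \(2n\) consists of a geodesic \(v_{-n},\dots,v_n\) in \(T\) and points \(x_i,y_i\in X_{v_i}\) with \(d(x_i,x_{i+1})\le\rho\) and \(d(y_i,y_{i+1})\le\rho\). Its \emph{widths} are \(\ell_i=d_{v_i}(x_i,y_i)\). The \emph{hallways flare} if there are \(\lambda>1\) and \(n\geq 1\) such that, for every \(\rho\), each \(\rho\)-hallway of length \(2n\) with \(\ell_0\) sufficiently large in terms of \(\rho\) has \(\max\{\ell_{-n},\ell_n\}\geq\lambda\ell_0\).
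\end{Def}

By iteration, \(\lambda\) and \(n\) can be taken as large as we wish. If \(\GG\) is acylindrical, then (F) bounds \(\ell_0\) in terms of \(\rho\) for hallways of length \(2k\), so the hallways flare. The definition makes sense for any tree of graphs, locally finite or not.

\begin{thm}[\cite{BF}; see \cite{KS} for non-proper spaces]\label{BF}
Consider a tree of uniformly hyperbolic graphs in which the edge spaces are uniformly quasi-convex and the maps \(\phi\) are uniform quasi-isometries for the induced metrics. If the hallways flare, the total space is hyperbolic.
\end{thm}

\subsection{Assembling the structure I: plan}\label{sub:plan}

Suppose that each \(X_v\) carries an HHG structure \(\Ss_v\) for \(G_v\), with largest element \(S_v\), and that the family is \(G\)-equivariant. The following criterion builds a structure on \(G\) out of some of these domains.

\begin{prop}\label{prop:assemble}
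Suppose given equivariant families of subsets \(\KK_v\subseteq\Ss_v-\{S_v\}\) and of maps \(g_v\colon X\to X_v\) that are the identity on \(X_v\). For \(U\in\KK_v\), extend \(\pi_U\) to \(X\) as \(\pi_U\circ g_v\). Let \(\KK=\bigsqcup\KK_v\), and let \(Z\) be the cone-off of \(X\) along \(\{P_U\mid U\in\KK\}\). Assume the following.
\begin{enumerate}
\item[(A1)] If \(U\in\KK_v\) and \(W\in\Ss_v-(\KK_v\cup\{S_v\})\), then \(U\not\sqsubseteq W\), and either \(W\pitchfork U\) or \(W\) is bounded.
\item[(A2)] The extended projections are uniformly coarsely Lipschitz. The set \(\pi_U(P_V)\) is uniformly bounded for \(U\in\KK_v\) and \(V\in\KK_w\) with \(v\neq w\).
\item[(A3)] \(Z\) is hyperbolic. There is \(R\) such that, for \(U\in\KK\), any geodesic of \(Z\) from \(x\) to \(y\) that avoids \(N_R(P_U)\) has \(d_U(x,y)\le R\).
\end{enumerate}
Then \(G\) has an HHG structure with domains \(\KK\sqcup\{S\}\) and \(CS=Z\). The relations within each \(\KK_v\) are unchanged, and domains at different vertices are transverse.
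\end{prop}

We apply it in two situations.

\begin{prop}\label{prop:morse}
Under the hypotheses of Theorem \ref{B}, \(G\) is an HHG. If \(\GG\) is acylindrical, its vertex groups are Morse in \(G\).
\end{prop}

\begin{prop}\label{prop:bip}
Suppose that the vertex groups of \(\GG\) are HHG and that its vertices are colored so that each edge joins a white vertex to a black one. Suppose that, at each white vertex \(v\) of \(T\), the adjacent edge stabilizers are Morse in \(G_v\), and those of distinct edges have finite intersection. Then \(G\) is an HHG.
\end{prop}

Proposition \ref{prop:morse} contains Theorem \ref{B}. The other two statements follow quickly.

\begin{proof}[Proof of Theorem \ref{A}]
The case of Morse edge groups is part of Proposition \ref{prop:morse}. In general, edges of \(T\) between two exceptional vertices have finite stabilizer; subdivide them. Consider a component of the forest spanned by the non-exceptional vertices. Its stabilizer acts on it cocompactly and acylindrically. By Proposition \ref{prop:morse}, this stabilizer is an HHG in which the vertex groups of the component are Morse. So the stabilizers of the edges leaving the component are Morse in it too.

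Collapse each component to a white vertex, and color the exceptional vertices black. Distinct edges at a white vertex end at distinct exceptional vertices, so their stabilizers have finite intersection. Proposition \ref{prop:bip} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Infinite cyclic subgroups of an HHG are undistorted \cite{DHS}. For the converse, recall that a \emph{cylinder} is a subtree of \(T\) formed by all edges whose stabilizers lie in one commensurability class. Take the vertices of \(T\) as white vertices and the cylinders as black vertices, and join each cylinder to the vertices it contains. The result is a cocompact \(G\)-tree \cite{GL}.

The stabilizer of a cylinder splits as a finite graph of two-ended groups and has no distorted cyclic subgroup. It is therefore an HHG by \cite[Theorem 1.2]{RS}. An edge stabilizer at a white vertex \(v\) is the commensurator in \(G_v\) of some \(G_e\). It contains \(G_e\) with finite index \cite[Theorem 1.2]{Tra}, so it is two-ended and Morse. Distinct edges at \(v\) give non-commensurable two-ended groups, which have finite intersection. Apply Proposition \ref{prop:bip}.
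\end{proof}

\begin{rmk}\label{rmk:spriano}
In \cite{Spr} the new edges and vertices are attached to graphs \(\GG_i\) that satisfy the combination theorem of \cite{BHS2}. Suppose that the edge groups of each \(\GG_i\) have infinite index in their vertex groups. They then fix non-maximal domains, so \(\pi_1(\GG_i)\) acts on a tree of the spaces \(CS_v\) with bounded edge spaces. In this hyperbolic space the cosets of the new edge groups are quasi-isometrically embedded and geometrically separated \cite[Section 4.1]{Spr}. These groups are thus hyperbolically embedded in \(\pi_1(\GG_i)\) \cite[Theorem 4.42]{DGO}. Collapse each \(\GG_i\) to a white vertex and subdivide the new edges between old vertices. Proposition \ref{prop:bip} then recovers the conclusion of \cite{Spr} that the fundamental group is an HHG.

Some such non-degeneracy assumption is needed in \cite{Spr}. If one starts from an edge identifying \(a^2\in\langle a\rangle\) with \(b\in\langle b\rangle\), and adds an edge identifying \(a\) with \(b\), one obtains \(BS(1,2)\).
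\end{rmk}

\subsection{Assembling the structure II: technical part}\label{sub:tech}

\subsubsection{The criterion}

\begin{proof}[Proof of Proposition \ref{prop:assemble}]
Let \(\pi_S\) be the identity and \(\rho^U_S=P_U\). For domains at different vertices put \(\rho^U_V=\pi_V(P_U)\). The other \(\rho\)'s are unchanged. These data are equivariant, and \(\KK\) has finitely many orbits.

Label each cone edge of \(Z\) by its domain. Fix a large uniform \(M\), and call an edge of \(Z\) \emph{\(U\)-long} if its endpoints are at \(d_U\)-distance more than \(M\). We will use two observations.
\begin{enumerate}
\item[(a)] For \(U\in\KK_v\), a \(U\)-long edge is a cone edge whose label \(V\) is in \(\KK_v\) and is not transverse to \(U\). In particular \(P_V\) comes close to \(P_U\) in \(X\). This follows from (A2).
\item[(b)] There is a uniform \(M'\) such that a geodesic with no \(U\)-long edge has endpoints at \(d_U\)-distance at most \(M'\). Indeed, its points in \(N_R(P_U)\) lie in a subpath of length at most \(2R+1\), and (A3) applies before and after this subpath.
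\end{enumerate}

\emph{\(\bullet\) Inherited axioms.} Complexity is clear. An instance of consistency or bounded geodesic image involving only one \(\KK_v\) is inherited through \(g_v\). By (A1), a domain of \(\Ss_v-\{S_v\}\) in which an element of \(\KK_v\) is nested belongs to \(\KK_v\). This gives large links below each \(W\in\KK_v\). It also gives containers, where for \(W=S\) we use the container in \(S_v\). Bounded geodesic image for \(S\) is (A3). A pairwise orthogonal family in \(\KK\) lies in one \(\KK_v\), and the point realizing it in \(X_v\) lies in all the relevant product regions. This gives partial realization.

\emph{\(\bullet\) Consistency.} If \(U\sqsubseteq V\) in \(\KK_v\), then \(P_U\) comes close to \(P_V\). This gives the remaining cases of the second part of the axiom.

Let now \(U\in\KK_v\) and \(V\in\KK_w\) with \(v\neq w\), and take a geodesic from \(x\) to \(P_U\). If it has no \(V\)-long edge, then \(d_V(x,\rho^U_V)\le M'\). Otherwise let \(a\) be the initial point of its first edge that is \(U\)-long or \(V\)-long. By (b), \(d_U(x,a)\) and \(d_V(x,a)\) are at most \(M'\). If the edge is \(U\)-long, then \(a\in P_{U'}\) for some \(U'\in\KK_v\) with \(P_{U'}\) coming close to \(P_U\). By (A2), \(d_V(a,\rho^U_V)\) is uniformly bounded, and hence so is \(d_V(x,\rho^U_V)\). If the edge is \(V\)-long, the same argument bounds \(d_U(x,\rho^V_U)\).

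\emph{\(\bullet\) Large links for \(S\).} Take a geodesic from \(x\) to \(y\). The endpoints of a cone edge with label in \(\KK_v\) are close in \(CS_v\), so large links in \(\Ss_v\) assigns uniformly boundedly many domains to this edge. Retain those in \(\KK_v\). If \(d_U(x,y)>M'\), some edge is \(U\)-long, and by (a) and (A1) \(U\) is nested in a domain retained for that edge.

\emph{\(\bullet\) Uniqueness.} A \emph{\(v\)-block} is a path in \(Z\) with endpoints in \(X_v\) whose cone edges all have labels in \(\KK_v\). Suppose that \(d_U(x,y)\le\kappa\) for all \(U\in\KK\), and that \(x,y\) are joined by a path of length at most \(L\) made of edges of \(X\) and \(m\) blocks. We bound \(d(x,y)\) in terms of \(\kappa,L,m\), by induction on \(m\). Applied to a geodesic of \(Z\), this proves the axiom.

The case \(m=0\) is trivial. Otherwise consider a \(v\)-block, with endpoints \(a,b\). For \(W\in\Ss_v-\KK_v\), the distance \(d_W(a,b)\) is bounded in terms of \(L\): use (A1) for the cone edges, and uniform properness for the subpaths between them. By uniqueness in \(\Ss_v\), there are two cases.

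In the first case \(d_v(a,b)\) is bounded in terms of \(\kappa\) and \(L\), and we replace the block by a path in \(X\). In the second, \(d_U(a,b)>\kappa+LM\) for some \(U\in\KK_v\). Then the block contains a \(U\)-long edge. So does the rest of the path, because \(d_U(x,y)\le\kappa\). By (a), the second edge lies in another \(v\)-block, and the two edges can be joined through \(P_U\) by a \(v\)-block of uniformly bounded length. This shortcut merges the two blocks. In both cases \(m\) decreases and the length increases by a controlled amount.
\end{proof}

\subsubsection{Morse edge groups}

Assume the hypotheses of Theorem \ref{B}, and choose the \(\Ss_v\) with unbounded products. Let \(\EE_v\) be the set of essential domains of \(\Ss_v\). Write \((\hX_v,\hd_v)\) for the cone-off of \(X_v\) along their product regions, and \(\hX\) for the cone-off of \(X\) along all of these regions.

If \(e=uv\) is an edge, define \(g_v=\phi\circ\gate_{Y^u_e}\) on \(X_u\). For general \(u\), define \(g_v\) on \(X_u\) by composing these maps along the geodesic \([u,v]\). Put \(Y_{uv}=g_v(X_u)\), and extend \(\pi_U\) to \(X\) by \(\pi_U\circ g_v\) for all \(U\in\EE_v\).

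The endpoints of a crossing edge have the same image under \(g_v\). So \(g_v\) is coarsely Lipschitz over each ball about \(v\) in \(T\), with constant depending on the radius. In particular,
\begin{equation}\label{eq:near}
X_v\cap N_r(X_u)\text{ lies in a neighborhood of }Y_{uv}\text{ whose radius depends only on }r.
\end{equation}

\begin{lemma}\label{lem:shadow}
For each \(n\) there are a gauge and a constant \(C_n\) with the following property. If \(d_T(u,v)\le n\), then \(Y_{uv}\) is Morse in \(X_v\) with that gauge, and \(Y_{uv}\subseteq N_{C_n}(X_u)\) whenever \(\diam Y_{uv}\geq C_n\). If \(d_T(u,v)=k\), then \(Y_{uv}\) is hyperbolic.
\end{lemma}

\begin{proof}
Let \(e=v'v\) be the last edge of \([u,v]\). Then \(Y_{uv}=\phi(\gate_{Y_e^{v'}}(Y_{uv'}))\), and \(\phi\) is a quasi-isometry between Morse subsets. The first assertion follows from Lemma \ref{lem:gates}(2) by induction on \(n\). If \(Y_{uv}\) is unbounded, then \(G_u\cap G_v\) acts on it coboundedly, by (F). Being Morse, \(Y_{uv}\) is then quasi-isometric to this group, which is hyperbolic when \(d_T(u,v)=k\).
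\end{proof}

\begin{Def}
The \emph{support} of \(U\in\EE_v\) is \(\tau(U)=\{u\in T\mid U\text{ lies in }Y_{uv}\}\).
\end{Def}

\begin{lemma}\label{lem:supp}
Let \(U\in\EE_v\).
\begin{enumerate}
\item \(\tau(U)\) is a subtree containing \(v\), contained in the ball of radius \(k-1\) about \(v\). Elements of \(\EE_v\) that are not transverse have the same support.
\item If \(u\in\tau(U)\), then \(P_U\) lies in a uniform neighborhood of \(X_u\). If an unbounded subset of \(P_U\) lies in a finite neighborhood of \(X_u\), then \(u\in\tau(U)\).
\item \(\pi_U\) is uniformly coarsely Lipschitz on \(X\), and has uniformly bounded image on the part of \(X\) over any component of \(T-\tau(U)\).
\item Let \(u\in\tau(U)\). Any two points of \(P_U\) are joined by a chain of uniformly boundedly many steps, each of which either is uniformly short in \(X\) or stays in some \(P_W\) with \(W\in\EE_u\) and \(\tau(W)=\tau(U)\).
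\item If \(V\in\EE_w\) and \(\tau(V)\neq\tau(U)\), then \(\pi_U(P_V)\) is uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have \(Y_{uv}\subseteq Y_{u'v}\) for \(u'\in[u,v]\). Now use Lemmas \ref{lem:shadow}, \ref{lem:gates}(3) and \ref{lem:dich}.

(2) The first assertion follows from Lemma \ref{lem:shadow}. In the second, \eqref{eq:near} shows that \(P_U\) has unbounded gate in \(Y_{uv}\), so Lemma \ref{lem:dich} applies.

(3) Let \(u\) be the vertex of the component nearest to \(v\), so that \(d_T(u,v)\le k\). The part of \(X\) over the component is sent by \(g_v\) into \(Y_{uv}\), and \(\pi_U(Y_{uv})\) is uniformly bounded by Lemma \ref{lem:dich}. Over the \(k\)-ball about \(v\), the map \(g_v\) is uniformly coarsely Lipschitz.

(4) By (1) and induction, it suffices to treat \(u\) adjacent to \(v\). Then \(U\) lies in the edge space. The two points are close to two intersecting slices. By Proposition \ref{prop:compare}, each slice lies in a uniform neighborhood in \(X\) of some \(P_W\) with \(W\in\EE_u\). Slices are unbounded, so (2) gives \(\tau(W)=\tau(U)\).

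(5) Let \(u\) be the vertex of \(\tau(V)\) nearest to \(v\). By (3) and (4) we may assume that \(V\in\EE_u\). If \(u=v\), then \(V\pitchfork U\) by (1). If \(u\notin\tau(U)\), use (3). In the remaining case \(0<d_T(u,v)<k\), and the next vertex \(u'\) of \([u,v]\) is not in \(\tau(V)\). By Lemma \ref{lem:dich}, \(g_{u'}(P_V)\) is uniformly bounded, and hence so is \(g_v(P_V)\).
\end{proof}

\begin{lemma}\label{lem:hyp}
For adjacent \(u,v\), the map \(g_u\colon\hX_v\to\hX_u\) is uniformly coarsely Lipschitz. The graph \(\hX\) is hyperbolic.
\end{lemma}

\begin{proof}
Consider a cone edge in \(P_U\), with \(U\in\EE_v\). If \(u\notin\tau(U)\), the images of its endpoints are close by Lemma \ref{lem:dich}. Otherwise they are close in \(\hX_u\) by Lemma \ref{lem:supp}(4). This proves the first assertion.

It follows that the maps \(\phi\) are uniform quasi-isometries for the metrics \(\hd_v\). It also follows that \(g_v\) is coarsely Lipschitz on the part of \(\hX\) over each ball about \(v\), so the \(\hX_v\) are uniformly properly embedded in \(\hX\). By Theorem \ref{BF}, it remains to show that the hallways of \(\hX\) flare.

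By Lemmas \ref{lem:shadow} and \ref{lem:gates}(3), there is \(L\) such that \(d_v\le L\hd_v+L\) on \(Y_{uv}\) whenever \(d_T(u,v)=k\). Choose flare constants for \(X\) with \(\lambda\geq3L\) and \(n\geq k\). Let \((x_i),(y_i)\) be a \(\rho\)-hallway of length \(2n\) in \(\hX\), with widths \(\widehat\ell_i\). We write \(O(1)\) for quantities bounded in terms of \(\rho\) and \(n\).

The points \(a_n=g_{v_n}(x_{-n})\) and \(b_n=g_{v_n}(y_{-n})\) lie in \(Y_{v_{-n}v_n}\), at \(\hd_{v_n}\)-distance \(O(1)\) from \(x_n\) and \(y_n\). If \(\widehat\ell_0\) is large enough, then so is \(\widehat\ell_n\), by uniform properness. Lemma \ref{lem:shadow} then joins \(a_n\) and \(b_n\) to \(X_{v_{-n}}\) by paths in \(X\) of length at most \(C_{2n}\). These paths meet every \(X_{v_i}\), and so give a \(C_{2n}\)-hallway \((a_i),(b_i)\) in \(X\), with widths \(\ell_i\). By uniform properness, \(\hd_{v_i}(a_i,x_i)\) and \(\hd_{v_i}(b_i,y_i)\) are \(O(1)\). Hence \(\ell_0\geq\widehat\ell_0-O(1)\). By \eqref{eq:near} and the choice of \(L\), we also have \(\ell_{\pm n}\le L\widehat\ell_{\pm n}+O(1)\). Flaring in \(X\) now gives
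\[
\max\{\widehat\ell_{-n},\widehat\ell_n\}\geq3\widehat\ell_0-O(1)\geq2\widehat\ell_0
\]
once \(\widehat\ell_0\) is large enough.
\end{proof}

\begin{lemma}\label{lem:bgi}
There is a uniform \(R\) such that, for \(U\in\EE_v\), any geodesic \(\gamma\) of \(\hX\) from \(x\) to \(y\) that avoids \(N_R(P_U)\) has \(d_U(x,y)\le R\).
\end{lemma}

\begin{proof}
Write \(\tau=\tau(U)\), and let \(|z|\) be the distance in \(\hX\) from \(z\) to \(P_U\). Lemmas \ref{lem:gates}(1) and \ref{lem:hyp} have the following consequence.
\begin{itemize}
\item[\((*)\)] Let \(u,u'\) be adjacent, let \(\alpha\) be a geodesic of \(\hX_u\) from \(p\) to \(q\), and let \(\alpha'\) be a geodesic of \(\hX_{u'}\) from \(g_{u'}p\) to \(g_{u'}q\). If \(d_{u'}(g_{u'}p,g_{u'}q)\) is large, then \(\alpha\) passes close to the gates of \(p,q\) in the edge space, and \(\alpha'\) lies in a uniform neighborhood of \(\alpha\) in \(\hX\).
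\end{itemize}

\emph{Step 1: geodesics in vertex spaces.} We claim that there is a uniform \(R_1\) such that \(\diam\pi_U(\alpha)\le R_1\) for every geodesic \(\alpha\) of any \(\hX_u\) on which \(|\cdot|\geq R_1\). For \(u\notin\tau\) this is Lemma \ref{lem:supp}(3), and for \(u=v\) it is bounded geodesic image in \(\Ss_v\). Otherwise we induct on \(d_T(u,v)<k\). Let \(u'\) be the next vertex towards \(v\), and let \(p,q\in\alpha\). The points \(g_{u'}p,g_{u'}q\) have the same projections to \(CU\) as \(p,q\). Either they are close in \(X_{u'}\), or \((*)\) lets us apply the inductive hypothesis to a geodesic between them. This proves the claim.

Since \(\pi_U\) is constant on crossing edges, it follows that \(\pi_U\) is uniformly coarsely Lipschitz along paths of \(\hX\) on which \(|\cdot|\geq R_1\).

\emph{Step 2: a reduction.} By Lemma \ref{lem:supp}(3), we may assume that \(\gamma\) meets the part of \(\hX\) over \(\tau\), and then that \(x\) and \(y\) lie over \(\tau\). Cut \(\gamma\) at its last visit to each vertex space between those of \(x\) and \(y\). This gives at most \(2k\) subpaths, separated by crossing edges, each with both endpoints in one vertex space. So we may assume that \(x,y\in X_w\) with \(w\in\tau\).

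\emph{Step 3: the ladder.} This step is Mitra's construction \cite{Mit}. For each \(u\in T\), let \(\alpha_u\) be a geodesic of \(\hX_u\) from \(g_ux\) to \(g_uy\). Given a large \(D\), let \(T_D\) be the largest subtree containing \(w\) in which \(\alpha_u\) has length more than \(D\) for all \(u\ne w\). Put \(\Lambda=\bigcup_{u\in T_D}\alpha_u\). For \(u\in T_D\), let \(\Pi\colon\hX_u\to\alpha_u\) be a closest point projection. If an edge \(e=uu'\) leaves \(T_D\) at \(u\), let \(\Pi\) send everything beyond \(e\) to a point of \(\Pi(Y^u_e)\).

We check that \(\Pi\colon\hX\to\Lambda\) is coarsely Lipschitz, with constant depending on \(D\). Only crossing edges need attention. Let \(e=uu'\), with \(u\in T_D\) the endpoint nearer to \(w\), and let \(p,q\) be the gates in \(Y^u_e\) of the endpoints of \(\alpha_u\). If \(u'\notin T_D\), then \(\hd_u(p,q)\) is bounded in terms of \(D\), and hence so is the diameter of \(\Pi(Y^u_e)\). If \(u'\in T_D\), then \(\alpha_u\) passes close to \(p\) and \(q\). For \(z\in Y^u_e\), the point \(\Pi(z)\) is then a coarse center of the triangle \(p,q,z\), and \(\Pi(\phi z)\) is a coarse center of \(\phi p,\phi q,\phi z\). These are close in \(\hX\), because \(\phi\) is a quasi-isometry between quasi-convex sets.

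Thus \(\Lambda\) is a coarse Lipschitz retract of a hyperbolic graph, and so is quasi-convex. In particular \(\gamma\) lies in a neighborhood of \(\Lambda\) whose radius depends only on \(D\).

\emph{Step 4: projecting the ladder.} We claim that there are uniform \(R_2,D\) such that \(\pi_U(z)\) is close to \(\pi_U(x)\) or \(\pi_U(y)\) for every \(z\in\Lambda\) with \(|z|\geq R_2\). By uniform properness, each set \(\{p\in X_u:|p|<r\}\) has \(\hd_u\)-diameter bounded in terms of \(r\).

Let \(z\in\alpha_u\), and suppose first that \(d_T(w,u)\le2k\). By \((*)\), \(z\) is close to some \(z_0\in\alpha_w\), with a bound independent of \(D\). If \(R_2\) is large, then \(\pi_U(z)\) is close to \(\pi_U(z_0)\), and \(|\cdot|\geq R_1\) on one of the two subsegments into which \(z_0\) cuts \(\alpha_w\). Step 1 gives the claim in this case. Fix this \(R_2\), which does not depend on \(D\).

If \(d_T(w,u)>2k\), let \(u_0\in[w,u]\) be at distance \(2k\) from \(w\). Then \(u_0\) and \(u\) lie in the same component of \(T-\tau\). If \(D\) is large, one endpoint \(z'\) of \(\alpha_{u_0}\) has \(|z'|\geq R_2\). The first case applies to \(z'\), and \(\pi_U(z)\) is close to \(\pi_U(z')\) by Lemma \ref{lem:supp}(3). This proves the claim.

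Finally take \(R\) large. By Steps 1, 3 and 4, each vertex of \(\gamma\) projects close to \(\pi_U(x)\) or to \(\pi_U(y)\), and consecutive vertices have close projections. So \(d_U(x,y)\) is uniformly bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:morse}]
Fix an invariant orientation of \(T\). The \emph{center} of a bounded subtree is its circumcenter if that is a vertex, and otherwise the initial vertex of the edge containing the circumcenter. Put
\[
\KK_v=\{U\in\EE_v\mid v\text{ is the center of }\tau(U)\}.
\]
We verify the hypotheses of Proposition \ref{prop:assemble}. Let \(U\in\KK_v\) and let \(W\notin\KK_v\) be a non-maximal domain of \(\Ss_v\). If \(W\) is essential, its support differs from \(\tau(U)\), so \(W\pitchfork U\). If not, \(W\) is bounded and \(U\not\sqsubseteq W\). This is (A1). Condition (A2) follows from parts (3) and (5) of Lemma \ref{lem:supp}. Part (4), applied at the center of each support, shows that the identity \(Z\to\hX\) is a quasi-isometry. So (A3) follows from Lemmas \ref{lem:hyp} and \ref{lem:bgi} and the stability of quasi-geodesics. Hence \(G\) is an HHG.

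Suppose that \(\GG\) is acylindrical. We check the conditions of Theorem \ref{RST} for \(X_v\). By Lemma \ref{lem:shadow} and (F), \(Y_{uv}\) is uniformly bounded for \(d_T(u,v)\geq k\). So \(g_v\colon\hX\to\hX_v\) is a coarsely Lipschitz retraction, and \(X_v\) is quasi-convex in \(Z\). For \(U\in\KK\), Lemma \ref{lem:supp} shows that \(\pi_U(X_v)\) is uniformly dense if \(v\in\tau(U)\), and uniformly bounded otherwise. Orthogonal domains have the same support, so the condition on orthogonal pairs holds.

It remains to consider a point \(x\) that is \(r\)-close to \(X_v\) in every domain. Join \(X_v\) to \(x\) by a path of length at most \(r\) in \(Z\). Let \(y\) be the terminal point of its last cone edge whose label has \(v\) in its support, or the initial point of the path if there is no such edge. Then \(y\) is close to \(X_v\) in \(X\). For \(U\in\KK\), the distance \(d_U(x,y)\) is bounded in terms of \(r\). This follows from Lemma \ref{lem:supp}(5) if \(v\in\tau(U)\), and from the boundedness of \(\pi_U(X_v)\) otherwise. Uniqueness now bounds \(d(x,y)\), and so \(d(x,X_v)\), in terms of \(r\).
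\end{proof}

\subsubsection{Exceptional vertices}

\begin{proof}[Proof of Proposition \ref{prop:bip}]
At a white vertex \(v\), take a structure with unbounded products, and let \(\KK_v\) consist of the essential domains that lie in no edge space. At a black vertex \(w\), take any structure, let \(\KK_w\) consist of all its domains, and add a new largest domain whose hyperbolic space is a point. Then \(X_w\) is itself the product region of an element of \(\KK_w\). Condition (A1) follows from Lemma \ref{lem:dich}.

For white \(v\), let \(g_v\) send the part of \(X\) beyond each adjacent edge \(e\) into \(Y^v_e\), in any equivariant way. For \(U\in\KK_v\) the sets \(\pi_U(Y^v_e)\) are uniformly bounded, so \(\pi_U\circ g_v\) is uniformly coarsely Lipschitz.

For black \(w\), define \(g_w\) beyond an edge \(e=wv\) to be \(\phi\circ\gate_{Y^v_e}\circ g_v\). If \(f\neq e\) is another edge at \(v\), then \(\gate_{Y^v_e}(Y^v_f)\) is uniformly bounded, by Lemma \ref{lem:gates}(2), (F) and the hypothesis on intersections. The map \(\phi\colon Y^v_e\to X_w\) is Lipschitz because \(G_e\) is undistorted in \(G_v\). So \(g_w\) is uniformly coarsely Lipschitz.

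Let \(U\in\KK_u\) and \(V\in\KK_{u'}\) with \(u\neq u'\). By the above, \(\pi_U(X_{u'})\) is uniformly bounded unless \(u\) is black and adjacent to \(u'\). In that case \(P_V\) has uniformly bounded gate in the edge space. This proves (A2).

In \(Z\) each edge space has diameter at most \(3\). Hence \(Z\) is quasi-isometric, via the identity, to the graph \(Z'\) obtained by also coning off the edge spaces and all essential product regions at white vertices. It suffices to check (A3) in \(Z'\). The white vertex spaces of \(Z'\) are cone-offs of the \(\hX_v\) along edge spaces, and are uniformly hyperbolic by Proposition \ref{KR}. The black vertex spaces and all edge spaces are complete graphs. So vertex spaces are convex in \(Z'\), and \(Z'\) is hyperbolic by Theorem \ref{BF}.

Let \(\gamma\) be a geodesic of \(Z'\) whose endpoints are at large \(d_U\)-distance. Suppose \(U\in\KK_v\) with \(v\) white. Then \(\gamma\) meets \(X_v\), and its first and last points there are at large \(d_U\)-distance. A geodesic of \(\hX_v\) between them passes close to \(P_U\), and by Proposition \ref{KR} so does \(\gamma\).

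Suppose \(U\in\KK_w\) with \(w\) black. If \(\gamma\) meets \(X_w\), it passes within distance \(1\) of \(P_U\). Otherwise it stays beyond one edge \(e=wv\). Then it meets \(X_v\), and its first and last points there have gates far apart in \(Y^v_e\). By Lemma \ref{lem:gates}(1) and Proposition \ref{KR}, \(\gamma\) passes close to \(Y^v_e\), and hence close to \(P_U\). This proves (A3), and Proposition \ref{prop:assemble} applies.
\end{proof}

\section{A graph of free groups that is not hierarchically hyperbolic}\label{sec:example}

Let \(\Gamma\) be the fundamental group of a finite one-vertex square complex whose edges are divided into horizontal and vertical ones, and whose universal cover is the corresponding product of trees \(T_1\times T_2\). Fix a vertex \((p_1,p_2)\). The vertical generators freely generate the stabilizer \(B\) of \(p_1\), and \(\Gamma/B\) is the vertex set of \(T_1\).

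We need a horizontal generator \(a\) and an element \(b\in B\) with no commuting non-zero powers, that is, an \emph{anti-torus}. One example is Mozes' lattice \(\Gamma_{5,13}\) of rational quaternions modulo scalars, with \(a=1+2\mathbf i\) and \(b=3+2\mathbf j\) \cite{Moz,Rat}. The element \(a\) fixes \(p_2\) and translates along a line in \(T_1\) with vertex set \(\ell=\{a^ip_1\}_{i\in\mathbb Z}\). Define
\[
G=\langle\,\Gamma,s,t\mid [t,a]=[t,s]=1,\ [s,\beta]=1\text{ for all }\beta\in B\,\rangle,\qquad K=\langle B,t\rangle.
\]
Without \(s\), this is the group studied by Shepherd \cite{She}. The elements in Lemma \ref{lem:elements} are a variant of those he uses to show that its action on the contact graph is not acylindrical. The generator \(s\) centralizes \(K\), and this turns a statement about one action into a statement about all acylindrical actions.

\begin{lemma}\label{lem:cube}
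The group \(G\) acts freely and cocompactly on a CAT(0) square complex. It is the fundamental group of a finite graph of finitely generated free groups with undistorted vertex and edge groups.
\end{lemma}

\begin{proof}
Add to the complex of \(\Gamma\) a horizontal loop \(s\) and a vertical loop \(t\). Add a commutator square for the pairs \((a,t)\) and \((s,t)\), and for \((s,\beta)\) with \(\beta\) a vertical generator of \(\Gamma\). The link of the vertex is bipartite and has no double edges, so the complex is non-positively curved. Its fundamental group is \(G\).

In the universal cover, the hyperplanes that cross horizontal edges are pairwise disjoint, so they are dual to a tree. Subdivide this tree to remove inversions. The action of \(G\) on it is cocompact, and each vertex or edge stabilizer acts freely and cocompactly on a convex tree in the square complex.
\end{proof}

\begin{lemma}\label{lem:elements}
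For each \(m\geq1\) there is a Morse element \(g\in G\) with \(g^m\in K\langle a\rangle\).
\end{lemma}

\begin{proof}
Since \(T_1\) is locally finite, some non-zero power \(\beta\) of \(b\) fixes \(a^ip_1\) for \(0\le i\le m\). So \(a^{-i}\beta a^i\in B\) for these \(i\). Put \(\gamma=a^{-1}\beta\) and \(g=t\gamma\). As \(t\) commutes with \(a\),
\[
g^m=(t\,a^{-1}\beta a)(t\,a^{-2}\beta a^2)\cdots(t\,a^{-m}\beta a^m)\,a^{-m}\in K\langle a\rangle.
\]

We claim that \(\beta\) fixes only finitely many points of \(\ell\). If it fixes \(a^ip_1\), then \(a^{-i}\beta a^i\) lies in \(B\) and moves \(p_2\) by the distance \(d(p_2,\beta p_2)\). There are finitely many such elements of \(B\). Two equal ones with different \(i\) would make \(\beta\) commute with a non-zero power of \(a\), so the claim holds.

Suppose \(z\) and \(\gamma z\) lie in \(\ell\). Then \(\beta z\in\ell\). A point of \(\ell\) is determined by its distances to \(p_1\) and \(ap_1\), both of which \(\beta\) fixes. So \(\beta z=z\) and \(\gamma z=a^{-1}z\). Thus, if \(z,\gamma z,\dots,\gamma^Nz\) all lie in \(\ell\), then \(\beta\) fixes \(N\) distinct points of \(\ell\). By the claim, there is \(N\geq1\) with
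\begin{equation}\label{eq:empty}
\ell\cap\gamma\ell\cap\dots\cap\gamma^N\ell=\emptyset.
\end{equation}
In particular \(\gamma\ell\neq\ell\), and so \(\langle a\rangle\cap\gamma\langle a\rangle\gamma^{-1}=\{1\}\).

Write \(F(\Omega)\) for the free group on a set \(\Omega\). Then
\[
G_0=\langle\Gamma,s\mid[s,B]=1\rangle\cong F(\Gamma/B)\rtimes\Gamma,
\]
and \(L=\langle a,s\rangle\) is the subgroup \(F(\ell)\rtimes\langle a\rangle\). The group \(G\) is the HNN extension of \(G_0\) in which \(t\) centralizes \(L\). On its Bass--Serre tree \(g\) is hyperbolic, and its axis consists of the edges \(g^ie\), where \(e\) has stabilizer \(L\).

For \(h\in L\) we have \(g^{-1}hg=\gamma^{-1}h\gamma\). So the pointwise stabilizer of \(e\cup ge\cup\dots\cup g^Ne\) is \(\bigcap_{i=0}^N\gamma^iL\gamma^{-i}\). This group has trivial image in \(\Gamma\). It therefore equals \(\bigcap_{i=0}^NF(\gamma^i\ell)\), which is trivial by \eqref{eq:empty}. A hyperbolic tree automorphism whose axis contains a segment with finite pointwise stabilizer is WPD \cite[Corollary 4.3]{MO}. Hence \(g\) is loxodromic for some acylindrical action on a hyperbolic space \cite[Theorem 1.4]{Osi}, and it is Morse by Theorem \ref{acyl}(2).
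\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{lem:cube}, it remains to show that \(G\) is not an HHG. Suppose it is, and take a structure with unbounded products. Then \(G\) acts acylindrically on the hyperbolic graph \(\hX\), and every Morse element is loxodromic by Lemma \ref{lem:gates}(3).

The subgroups \(\langle K,s\rangle\) and \(\langle a,t\rangle\) have infinite center and are not virtually cyclic. By Theorem \ref{acyl}(1) they have bounded orbits. So there is \(C\) such that every element of \(K\langle a\rangle\) moves a fixed basepoint by at most \(C\). For each \(m\), Lemma \ref{lem:elements} now gives a loxodromic element of stable translation length at most \(C/m\). This contradicts Theorem \ref{acyl}(3).
\end{proof}

The same argument shows that \(G\) has no universal acylindrical action in the sense of \cite{Osi}.

\end{document}
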